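# An elementary proof of existence and uniqueness for the nonlocal ergodic Bellman equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Khan proved that the ergodic Bellman equation of order $2s\in(1,2)$ in $\mathbb R^d$, with rough kernels and unbounded drift, has a unique solution under a Foster–Lyapunov condition. Their proof rests on nonlocal Krylov–Safonov, $C^{1,\gamma}$ and Evans–Krylov estimates. We give a short self-contained proof that uses none of these. They are replaced by one application of the maximum principle to second differences. The proof also removes the growth condition on the drift.

## 1. Introduction

### The theorem

Fix $s\in(\frac12,1)$ and put
$$
\nu(dy)=|y|^{-d-2s}dy,\qquad \omega(x)=(1+|x|)^{-d-2s},\qquad \delta u(x,y)=u(x+y)+u(x-y)-2u(x).
$$
For $\tau$ in an arbitrary nonempty index set, let
$$
L_\tau u(x)=\int\delta u(x,y)\,k_\tau(x,y)\,\nu(dy)+b_\tau(x)\cdot\nabla u(x),\qquad F[u]=\inf_\tau\,(L_\tau u+g_\tau).
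$$
For a function $V\ge0$ tending to $\infty$ at infinity, write $f\in o(V)$ if for every $\eta>0$ there is $C_\eta$ with $|f|\le C_\eta+\eta V$ on $\mathbb R^d$. For locally bounded $f$ and $V$, this says that $f/(1+V)\to0$ at infinity. We assume the following.

**(H1)** The kernels are measurable and $0<a\le k_\tau\le A$. On each ball, the functions $k_\tau(\cdot,y)$, $b_\tau$, $g_\tau$ are bounded and Hölder continuous, uniformly in $\tau$ and $y$. The bounds and the exponent may depend on the ball.

**(H2)** There are a constant $k_0>0$ and nonnegative functions $V\in C^2(\mathbb R^d)\cap L^1(\omega)$ and $h\in C(\mathbb R^d)$, both tending to $\infty$ at infinity, such that
$$
L_\tau V\le k_0-h\quad\text{for all }\tau,\qquad G:=\sup_\tau|g_\tau|\in o(h).
$$

Solutions are viscosity solutions in the sense of [7]. An upper semicontinuous $v\in L^1(\omega)$ is a *subsolution* of $F[v]\ge f$ if $F[\psi](x)\ge f(x)$ for every $x$ and every *test function* $\psi$ at $x$. This means that $\psi\ge v$, $\psi(x)=v(x)$, and $\psi$ is $C^2$ on a closed ball centred at $x$ and equal to $v$ outside it. Allowing other neighbourhoods gives the same notion, because shrinking the neighbourhood can only decrease $F[\psi](x)$. *Supersolutions* of $F[v]\le f$ are lower semicontinuous and are defined symmetrically.

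**Theorem.** *Assume (H1) and (H2).*

1. *There is exactly one pair $(u,\lambda^*)$, with $u\in C(\mathbb R^d)\cap o(V)$ and $\lambda^*\in\mathbb R$, such that*
$$F[u]=\lambda^*\quad\text{in }\mathbb R^d,\qquad u(0)=0.$$
2. *If $v\in o(V)$ is a subsolution of $F[v]\ge\lambda$, then $\lambda\le\lambda^*$. If $\lambda=\lambda^*$, then $v-u$ is constant. The symmetric statement holds for supersolutions.*

### Previous work

Biswas and Khan [3, Theorem 1.1] proved part 1 under their hypotheses (A1)–(A5). These imply (H1) and (H2). In addition, their (A4) requires $k_\tau(\cdot,y)$ to be uniformly continuous on all of $\mathbb R^d$. Their (A3) requires $V(x+y)\le C(1+V(x))(1+V(y))$ and, for some $\mu\ge0$,
$$
V^{1+\mu}\in L^1(\omega),\qquad |b_\tau|\le C(1+V)^{(2s-1)\mu},\qquad |g_\tau|\le C(1+V)^{1+2s\mu}.
$$

For existence, they use Mou's Perron method [15], the Hölder estimate of Schwab and Silvestre [18], and a compactness argument as the discount vanishes.

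Uniqueness is harder, because the standard doubling of variables does not handle kernels with a small Hölder exponent. They therefore show that every solution is classical. This takes a $C^{1,\gamma}$ estimate proved by blow-up from a Liouville theorem [19], a weighted global gradient bound, and Serra's Evans–Krylov theorem for rough kernels [20].

I know of no other proof of their theorem. Related later work treats a different nonlocal ergodic control problem [4], $C^{2s+\alpha}$ regularity for fractional Hamilton–Jacobi equations [8], and one-sided second derivative bounds for smooth translation-invariant kernels [17].

### What is new

The proof below quotes no existence, comparison or regularity theorem for integro-differential equations. It solves no Dirichlet problem and never shows that a solution is classical.

We remove the small jumps, so that the discounted equation can be solved by the contraction principle. The identity
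$$
\delta u(x-z,z)+2\,\delta u(x,z)+\delta u(x+z,z)=\delta u(x,2z) \tag{1}
$$
then gives all the regularity we need (Lemma 1). One inequality compares these approximations with any viscosity subsolution or supersolution (Lemma 2). It yields the a priori bound, the continuity of the limit, and uniqueness.

The result is also stronger. Part 2 covers semicontinuous functions, (A4) is dropped, and of (A3) only the local boundedness of the drift remains.

For example, let $b_\tau(x)=-\phi(x)x$, where $\phi\ge1$ is locally Hölder and of arbitrary growth. Then (H2) holds with $V=h=(1+|x|^2)^{1/2}$ whenever $G\in o(V)$, because $|\delta V(x,y)|\le\min(|y|^2,2|y|)$ and $b_\tau\cdot\nabla V\le1-V$. By contrast, (A3) forces $|b_\tau|^{1/(2s-1)}\in L^1(\omega)$. This excludes even $b_\tau(x)=-x$ when $2s(2s-1)\le1$.

We do not reprove the separate results of [3] on $C^{2s+}$ regularity, general discounted equations, or mixed local–nonlocal operators.

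### Borrowed ideas

Applying the maximum principle to differences goes back to Brandt [6] for Schauder estimates and to Ishii and Lions [13] for semiconcavity. The lower bound (7) below is in the spirit of the nonlinear maximum principle of Constantin and Vicol [9, 10].

Using the lower kernel bound at a contact point is an idea of Silvestre [21]. Combining it with a Lyapunov function parallels Harris's ergodic theorem; see [12]. Reading the coefficients at a nearby point recalls Krylov [14], and using regularity to close a doubling argument appears in [16]. Absolute convergence of $\int\delta u\,d\nu$ is also a step in the nonlocal Evans–Krylov theorem [5]; see [11] for that theory.

The barrier $\eta V$ is used as in [3]. The passage to the limit is the method of Barles, Perthame and Souganidis [1, 2].

## 2. The equation without small jumps

Let $E=\{\pm e_1,\dots,\pm e_d\}$, so that $b=\sum_{e\in E}(b\cdot e)^+e$ for every vector $b$. For $\varepsilon\in(0,1)$, define operators with coefficients frozen at a point $\xi$:
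$$
J_{\tau,\xi}u(x)=\int_{|y|>\varepsilon}\delta u(x,y)\,k_\tau(\xi,y)\,\nu(dy),
$$
$$
L^\varepsilon_{\tau,\xi}u(x)=J_{\tau,\xi}u(x)+\sum_{e\in E}(b_\tau(\xi)\cdot e)^+\,\frac{u(x+\varepsilon e)-u(x)}{\varepsilon},
$$
$$
F^\varepsilon_\xi[u](x)=\inf_\tau\{L^\varepsilon_{\tau,\xi}u(x)+g_\tau(\xi)\}.
$$

**Lemma 1.** *Suppose that $a\le k_\tau\le A$ and $|g_\tau|\le K$. Suppose also that $k_\tau(\cdot,y)$, $b_\tau$, $g_\tau$ are bounded and $\alpha$-Hölder on all of $\mathbb R^d$, uniformly in $\tau$ and $y$, where $0<\alpha\le1$. Let $\rho>0$. Then there is a constant $\Gamma$ with the following property. For every $\varepsilon\in(0,1)$ there is a continuous $u$ with $|u|\le K/\rho$ such that, for all $x$ and $\xi$,*
$$
|u(x)-u(\xi)|\le\Gamma\,(|x-\xi|+\varepsilon), \tag{2}
$$
$$
\big|F^\varepsilon_\xi[u](x)-\rho u(x)\big|\le\Gamma\,|x-\xi|^\alpha. \tag{3}
$$

*Proof.* Write $\|\cdot\|$ for the supremum norm. In this proof, $c$ and $C$ denote positive constants independent of $\varepsilon$.

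**Step 1: solving the equation.** We can write
$$
L^\varepsilon_{\tau,\xi}u(x)=\int\big(u(x+y)-u(x)\big)\,\pi_{\tau,\xi}(dy),\qquad \pi_{\tau,\xi}\ge2a\,\mathbf 1_{|y|>\varepsilon}\,\nu, \tag{4}
$$
where the measures $\pi_{\tau,\xi}$ have mass at most some $Q=Q(\varepsilon)<\infty$. The map
$$
Tu(x)=\frac{Qu(x)+F^\varepsilon_x[u](x)}{Q+\rho}
$$
acts on bounded uniformly continuous functions. It preserves order, and $T(u+t)=Tu+\frac{Q}{Q+\rho}t$ for constants $t$. Hence it is a contraction. Since $\|T0\|\le K/(Q+\rho)$, its fixed point satisfies
$$
F^\varepsilon_x[u](x)=\rho u(x)\quad\text{for all }x,\qquad \|u\|\le K/\rho. \tag{5}
$$
Fix $\beta$ with $2s<\beta<\min(2,2s+\alpha)$, and put
$$
M=\sup_{x\in\mathbb R^d,\ |z|\ge\varepsilon}\frac{\delta u(x,z)}{|z|^\beta}\in[0,\infty).
$$

**Step 2: it suffices to bound $M$.** Let $\ell(r)=\sup_{x,\,|z|=r}\,(u(x)-u(x+z))/r$. By symmetry, inserting absolute values does not change this supremum. The identity
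$$
2\big(u(x)-u(x+z)\big)=u(x)-u(x+2z)+\delta u(x+z,z)
$$
gives $\ell(r)\le\ell(2r)+Mr^{\beta-1}$ for $r\ge\varepsilon$. Also $\ell(r)\le2\|u\|$ for $r\ge1$. Since $\beta>1$, summing a geometric series gives
$$\ell(r)\le C(1+M)\qquad\text{for all }r\ge\varepsilon.$$

Next, $(\delta u(x,y))^+\le\min(M|y|^\beta,4\|u\|)$ for $|y|>\varepsilon$. Since $\beta>2s$, it follows that $\int_{|y|>\varepsilon}(\delta u)^+d\nu\le C(1+M)$. For any $\tau$, (5) gives $L^\varepsilon_{\tau,x}u(x)+g_\tau(x)\ge\rho u(x)$, and therefore
$$
a\int_{|y|>\varepsilon}(\delta u)^-d\nu\le A\int_{|y|>\varepsilon}(\delta u)^+d\nu+C\ell(\varepsilon)+2K\le C(1+M).
$$
So $\int_{|y|>\varepsilon}|\delta u(x,y)|\,\nu(dy)\le C(1+M)$ for every $x$. The Hölder continuity of the coefficients now gives, for all $\tau,x,\xi$,
$$
\big|L^\varepsilon_{\tau,\xi}u(x)+g_\tau(\xi)-L^\varepsilon_{\tau,x}u(x)-g_\tau(x)\big|\le C(1+M)|x-\xi|^\alpha. \tag{6}
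$$
Thus (2) and (3) follow once $M\le C$. (For (2) with $|x-\xi|<\varepsilon$, pass through the point $x+2\varepsilon e_1$.)

**Step 3: the bound on $M$.** We may assume $M\ge1$. Take $t\in(0,\frac12)$ so small that $(2+8Q\|u\|)t\le\varepsilon^\alpha$. Choose $x_0$ and $z$ with
$$r:=|z|\ge\varepsilon,\qquad \delta u(x_0,z)\ge(1-t)Mr^\beta.$$
Then $Mr^\beta\le8\|u\|$, so it suffices to show that $r\ge c$.

The function $D(x)=Mr^\beta-\delta u(x,z)$ is nonnegative, and $D(x_0)\le8\|u\|t$. By (1) and the definition of $M$,
$$
D(x-z)+2D(x)+D(x+z)\ge(4-2^\beta)Mr^\beta\qquad\text{for every }x.
$$
Here $4-2^\beta>0$. Integrating over $2r<|x-x_0|<3r$ gives
$$\int_{r<|y|<4r}D(x_0+y)\,dy\ge cMr^{\beta+d}.$$
Hence, by (4),
$$
L^\varepsilon_{\tau,x_0}D(x_0)\ge cMr^{\beta-2s}-8Q\|u\|t\qquad\text{for every }\tau. \tag{7}
$$

For an upper bound, use (5) to choose $\tau$ with
$$
L^\varepsilon_{\tau,x_0}u(x_0)+g_\tau(x_0)\le\rho u(x_0)+t.
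$$
For this $\tau$, (5) and (6) at the points $x_0\pm z$ give
$$
L^\varepsilon_{\tau,x_0}u(x_0\pm z)+g_\tau(x_0)\ge\rho u(x_0\pm z)-CMr^\alpha.
$$
Subtract these two inequalities from twice the preceding one. The operator $L^\varepsilon_{\tau,x_0}$ commutes with translations and vanishes on constants, so
$$
L^\varepsilon_{\tau,x_0}D(x_0)\le-\rho\,\delta u(x_0,z)+2t+CMr^\alpha\le2t+CMr^\alpha.
$$
Comparing with (7), and using $\varepsilon^\alpha\le Mr^\alpha$, we obtain
$$cMr^{\beta-2s}\le(C+1)Mr^\alpha.$$
Since $\beta-2s<\alpha$, this bounds $r$ from below. ∎

## 3. Approximate solutions and a comparison inequality

From now on, assume (H1) and (H2). For $f\in L^1(\omega)$ write
$$
\langle f\rangle=\frac{\int f\omega}{\int\omega},\qquad \operatorname{gap}(f)=\sup f-\langle f\rangle\ge0.
$$

For each $n\ge1$, choose $R_n\ge n$ such that $V\ge n^3$ outside $B_{R_n}$. Modify the coefficients in two ways:

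- replace $g_\tau$ by $g^n_\tau=\max(-n,\min(g_\tau,n))$;
- compose $k_\tau(\cdot,y)$, $b_\tau$ and $g^n_\tau$ with the nearest-point projection onto $\overline B_{R_n}$.

Lemma 1 applies to the modified coefficients, with $K=n$, $\rho=1/n$ and some exponent $\alpha_n$. Let $\Gamma_n$ be the resulting constant, enlarged so that $\Gamma_n\ge2n^2$ and $|b_\tau|\le\Gamma_n$ on $B_{R_n}$ for all $\tau$.

Since $\Gamma_n$ does not depend on $\varepsilon$, we may now define $\kappa_n,\varepsilon_n\in(0,1)$ by
$$
\Gamma_n^2\,\kappa_n^{\alpha_n}=\frac1n,\qquad \varepsilon_n^{2-2s}=\kappa_n^2. \tag{8}
$$
In particular, $\varepsilon_n\le\kappa_n^2$ and $\Gamma_n^2\kappa_n\le1/n$.

Let $u_n$ be the function given by Lemma 1 for $\varepsilon=\varepsilon_n$, and let $F^n_\xi$ be the corresponding operator. Put
$$w_n=u_n-\langle u_n\rangle,\qquad \lambda_n=\langle u_n\rangle/n.$$
Then $w_n$ satisfies (2), and
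$$
\langle w_n\rangle=0,\qquad |w_n|\le2n^2,\qquad \Big|F^n_\xi[w_n](x)-\lambda_n-\frac{w_n(x)}n\Big|\le\Gamma_n|x-\xi|^{\alpha_n}. \tag{9}
$$

**Lemma 2.** *Let $\eta>0$, $\lambda\in\mathbb R$ and $v\in o(V)$, and put $\theta=2a\int\omega$.*

*(a) If $v$ is a subsolution of $F[v]\ge\lambda-\frac\eta4h$, there are points $x_n$ such that, as $n\to\infty$,*
$$
\lambda-\lambda_n+\tfrac\eta2h(x_n)+\theta\,\omega(x_n)\operatorname{gap}(v-w_n-\eta V)\le\eta k_0+o(1).
$$

*(b) If $v$ is a supersolution of $F[v]\le\lambda+\frac\eta4h$, there are points $x_n$ such that, as $n\to\infty$,*
$$
\lambda_n-\lambda+\tfrac\eta2h(x_n)+\theta\,\omega(x_n)\operatorname{gap}(w_n-v-\eta V)\le\eta k_0+o(1).
$$

*Proof.* We prove (a) first. Take $n$ large, and drop the index $n$ from $w,\Gamma,\alpha,\kappa,\varepsilon$. Constants $C$ may depend on $v$ and $\eta$, but not on $n$.

**Doubling the variables.** Let $\tilde v=v-\eta V$ and $Z=\tilde v-w$. The function $\tilde v$ is upper semicontinuous and satisfies $\tilde v\le C-\eta V/2$. Hence
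$$
\Phi(\xi,\xi')=\tilde v(\xi)-w(\xi')-\frac{|\xi-\xi'|^2}{2\kappa}
$$
attains its maximum at some point $(x,x')$. We take $x_n=x$. Comparison with the diagonal gives
$$
\tilde v(x)-w(x')\ge\sup Z\ge\langle Z\rangle=\langle\tilde v\rangle. \tag{10}
$$
It follows that $w(x')\le C$ and $V(x)\le Cn^2$. So $x\in B_{R_n}$ for large $n$, and the projection does not change the coefficients at $x$. Since $G\in o(h)$, for large $n$ we also have
$$|g_\tau-g_\tau^n|\le(G-n)^+\le\tfrac\eta4h\quad\text{on }\mathbb R^d.$$

**The equation for $w$.** Put $p=(x-x')/\kappa$. From $\Phi(x,x'+\varepsilon e)\le\Phi(x,x')$ and $\varepsilon\le\kappa^2$ we get
$$
p\cdot e\le\frac{w(x'+\varepsilon e)-w(x')}{\varepsilon}+\kappa\qquad(e\in E).
$$
By (2), this gives $|p|\le C\Gamma$, that is, $|x-x'|\le C\Gamma\kappa$. Multiplying the same inequality by $(b_\tau(x)\cdot e)^+$ and summing over $e$ gives
$$
J_{\tau,x}w(x')+b_\tau(x)\cdot p\le L^\varepsilon_{\tau,x}w(x')+C\Gamma\kappa.
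$$
Now apply (9) at the point $x'$, with the coefficients frozen at $x$. By (8), the error is $\Gamma|x-x'|^\alpha\le C\Gamma^2\kappa^\alpha=C/n$. Thus
$$
\inf_\tau\{J_{\tau,x}w(x')+b_\tau(x)\cdot p+g_\tau(x)\}\le\lambda_n+\tfrac\eta4h(x)+C/n. \tag{11}
$$

**The equation for $v$.** After adding a constant, the function $\eta V+|\cdot-x'|^2/(2\kappa)$ touches $v$ from above at $x$. Use it as a test function on $\overline B_\varepsilon(x)$, extended by $v=\eta V+\tilde v$ outside. The jumps $|y|\le\varepsilon$ of the quadratic term contribute at most $C\varepsilon^{2-2s}/\kappa=C\kappa$. By (H2),
$$
\lambda-\tfrac\eta4h(x)\le\eta\big(k_0-h(x)\big)+\inf_\tau\{J_{\tau,x}\tilde v(x)+b_\tau(x)\cdot p+g_\tau(x)\}+C/n. \tag{12}
$$

**Subtracting.** Let $W(\xi)=\tilde v(\xi)-w(\xi+x'-x)$. Combine (11) and (12) using
$$
\inf_\tau X_\tau-\inf_\tau Y_\tau\le\sup_\tau\,(X_\tau-Y_\tau). \tag{13}
$$
The result is
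$$
\lambda-\lambda_n+\tfrac\eta2h(x)-\sup_\tau J_{\tau,x}W(x)\le\eta k_0+C/n. \tag{14}
$$

The function $W$ has a global maximum at $x$, because $\Phi(\xi,\xi+x'-x)\le\Phi(x,x')$. Also $|\xi-x|^{-d-2s}\ge\omega(x)\omega(\xi)$. Hence, for every $\tau$,
$$
-J_{\tau,x}W(x)\ge2a\,\omega(x)\int_{|\xi-x|>\varepsilon}\big(W(x)-W(\xi)\big)\,\omega(\xi)\,d\xi.
$$
By (10), $W(x)\ge\sup Z$. By (2) and (8), $W\le Z+C/n$. Moreover,
$$
\int_{B_\varepsilon(x)}(\sup Z-Z)\,\omega\le\int_{B_\varepsilon(x)}(\sup\tilde v-\tilde v+4n^2)\,\omega\longrightarrow0,
$$
since $\tilde v\in L^1(\omega)$ and $n^2\varepsilon^d\to0$. Therefore
$$-\sup_\tau J_{\tau,x}W(x)\ge\theta\,\omega(x)\operatorname{gap}(Z)-o(1).$$
Inserting this in (14) proves (a).

For (b), change the signs of $v,w_n,\lambda,\lambda_n,g_\tau$. This gives the situation of (a), with $\sup_\tau$ in place of $\inf_\tau$ in $F$ and $F^n_\xi$. The bounds (2) and (9) are preserved. The only property of the infimum used above is (13), which also holds with suprema on its left side. So the same proof applies. ∎

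## 4. Proof of the theorem

**Step 1: bounds.** Fix $\eta>0$. Since $|F[0]|\le G\le C_\eta+\frac\eta4h$, both parts of Lemma 2 apply to $v=0$, with $\lambda=-C_\eta$ and $\lambda=C_\eta$ respectively.

The terms containing $h$ and $\operatorname{gap}$ are nonnegative, so $(\lambda_n)$ is bounded. Then, in both parts, $h(x_n)$ is bounded, so $\omega(x_n)$ is bounded away from zero. Hence
$$\operatorname{gap}(\pm w_n-\eta V)=\sup(\pm w_n-\eta V)+\eta\langle V\rangle$$
is bounded in $n$. We have shown that for every $\eta>0$ there is $C'_\eta$ with
$$
|w_n|\le C'_\eta+\eta V\qquad\text{for all }n. \tag{15}
$$

Pass to a subsequence along which $\lambda_n$ converges, and call the limit $\lambda^*$. Along this subsequence, define
$$
\overline u(x)=\limsup_{n\to\infty,\ \xi\to x}w_n(\xi),\qquad \underline u(x)=\liminf_{n\to\infty,\ \xi\to x}w_n(\xi).
$$
These functions are upper and lower semicontinuous respectively. By (15), both belong to $o(V)\subset L^1(\omega)$.

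**Step 2: $F[\overline u]\ge\lambda^*$ and $F[\underline u]\le\lambda^*$.** This is the standard stability argument. We give it for $\overline u$; the other case is symmetric.

Let $\psi$ be a test function for $\overline u$ at $x$, with closed ball $B$. Adding $t|\cdot-x|^2$ on $B$ changes $F[\psi](x)$ by $O(t)$. So we may assume that $\psi>\overline u$ on $B\setminus\{x\}$.

Let $m_n=\max_B(w_n-\psi)$, attained at $\xi_n$. By the definition of $\overline u(x)$, there is a subsequence along which $\liminf m_n\ge0$. Strictness of the contact then forces $\xi_n\to x$ and $m_n\to0$.

Put $\psi_n=\psi$ on $B$ and $\psi_n=w_n-m_n$ outside $B$. Then $\psi_n\ge w_n-m_n$, with equality at $\xi_n$. By (4), (9) and (15),
$$
F^n_{\xi_n}[\psi_n](\xi_n)\ge\lambda_n+w_n(\xi_n)/n\longrightarrow\lambda^*. \tag{16}
$$
For large $n$, the modified coefficients agree with the original ones on $B$. So the drift and cost terms in (16) converge to $b_\tau(x)\cdot\nabla\psi(x)+g_\tau(x)$, uniformly in $\tau$.

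For the integral term, put
$$f_n(y)=\mathbf 1_{|y|>\varepsilon_n}\,\delta\psi_n(\xi_n,y),\qquad f(y)=\delta\psi(x,y).$$
Then $f\in L^1(\nu)$ and $\limsup f_n\le f$ almost everywhere. For large $n$, we have $|f_n(y)|\le C|y|^2$ on a fixed neighbourhood of $0$. By (15), we also have
$$|f_n(y)|\le C\big(1+V(\xi_n+y)+V(\xi_n-y)\big)\qquad\text{for all }y.$$
Since $V\in L^1(\omega)$, the tails $\int_{|y|>R}|f_n|\,d\nu$ tend to $0$ as $R\to\infty$, uniformly in $n$. Dominated convergence on $|y|\le R$ therefore gives $\int(f_n-f)^+d\nu\to0$. Finally,
$$
\int\big(f_n\,k_\tau(\xi_n,\cdot)-f\,k_\tau(x,\cdot)\big)\,d\nu\le A\int(f_n-f)^+d\nu+\sup_y|k_\tau(\xi_n,y)-k_\tau(x,y)|\int|f|\,d\nu,
$$
and the right side tends to $0$ uniformly in $\tau$. So (16) yields $F[\psi](x)\ge\lambda^*$.

**Step 3: comparison.** Let $v\in o(V)$ be a subsolution of $F[v]\ge\lambda$. Since $h\ge0$, Lemma 2(a) applies for every $\eta>0$ and gives $\lambda-\lambda^*\le\eta k_0$. Hence $\lambda\le\lambda^*$.

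Suppose that $\lambda=\lambda^*$. Then Lemma 2(a) shows that, for large $n$, the point $x_n$ lies in the compact set $\{h\le2k_0+1\}$. This set does not depend on $\eta$, and $\omega$ has a positive minimum on it. Using Lemma 2(a) once more, we get
$$
\limsup_{n\to\infty}\,\operatorname{gap}(v-w_n-\eta V)\le C\eta,
$$
with $C$ independent of $\eta$. For each $x$, this gap is at least $v(x)-\langle v\rangle-w_n(x)-\eta V(x)$. Letting $\eta\to0$ gives $v-\langle v\rangle\le\liminf_n w_n$ everywhere.

In the same way, Lemma 2(b) shows that a supersolution $v'\in o(V)$ of $F[v']\le\lambda'$ has $\lambda'\ge\lambda^*$. If $\lambda'=\lambda^*$, it also gives $\limsup_n w_n\le v'-\langle v'\rangle$ everywhere.

So when $\lambda=\lambda'=\lambda^*$, the function $v'-v-\langle v'-v\rangle$ is nonnegative and lower semicontinuous, and has mean zero. If it were positive at a point, it would be positive on an open set. It therefore vanishes identically:
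$$
v'-v\ \text{ is constant.} \tag{17}
$$

**Step 4: conclusion.** By Step 2, we may apply (17) to $v=\overline u$ and $v'=\underline u$. These functions differ by a constant, so $\overline u$ is continuous and is both a subsolution and a supersolution. Thus $u=\overline u-\overline u(0)$ belongs to $C(\mathbb R^d)\cap o(V)$ and satisfies $F[u]=\lambda^*$ and $u(0)=0$.

Step 3, with $u$ as one of the two functions, gives part 2 of the theorem. Any other solution pair $(\hat u,\hat\lambda)$ as in part 1 then has $\hat\lambda\le\lambda^*\le\hat\lambda$. So $\hat u-u$ is constant, and it is zero because both functions vanish at the origin. ∎
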